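\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\renewcommand{\thelemma}{S\arabic{lemma}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gap}{\operatorname{gap}_r}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A^\star}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}

\title{Sharp Perturbation Bounds and Minimax Rates for\\ Fairness-Regularized Principal Component Analysis}
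\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fairness-regularized principal component analysis adds the largest group reconstruction regret to the usual PCA criterion. We determine how accurately its principal subspace can be estimated. First, we prove a perturbation bound that holds for errors of any size and replaces the amplification factor in the first-order bound of Xu, Yang and Wood by at most its square root. Second, assuming an eigengap at only one dual optimizer, we give a necessary and sufficient condition for first-order recovery. The local minimax rate is $n^{-1/2}$ when the condition holds and $n^{-1/4}$ when it fails; no other rate occurs. Third, for Gaussian samples we find the minimax risk up to absolute constants, jointly in the dimension $p$, the rank $r\le p/2$, the group weights and sample sizes, the penalty, the eigengap and the dual growth constant. The risk is governed in part by the error of estimating a sum of $r$ leading eigenvalues, whose optimal order we show to be $r\sqrt{p/n}\,\log(p/r)/\log p$.
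\end{abstract}

\section{Introduction}

Principal component analysis (PCA) selects the subspace with the smallest average reconstruction error. In a population made up of several groups, that subspace may serve one group much worse than a subspace of its own would. Fair PCA penalizes the largest such excess loss, and so turns an eigenvalue problem into a game between a subspace and a vector of group weights. Two statistical questions follow. How far does the solution move when the group covariance matrices are perturbed, and how well can it be estimated by any method?

For ordinary PCA the answers are the Davis--Kahan inequality (see Yu, Wang and Samworth, 2015) and the minimax theory of Cai, Ma and Wu (2013) and Vu and Lei (2013). The regret criterion is due to Samadi et al.\ (2018) and was extended by Tantipongpipat et al.\ (2019). Wang et al.\ (2025) gave an algorithm, error bounds and an eigengap condition for exactness of the convex relaxation of worst-case PCA. Fries et al.\ (2026) proved consistency for several worst-case criteria. Fast rates for a group-robust estimator in classification appear in Guo et al.\ (2025).

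The closest work is Xu, Yang and Wood (2026), hereafter XYW, who study the regularized criterion considered here. If the effective covariance has an eigengap at one dual optimizer, they bound the projector error by the square root of the covariance error. Their main statistical result, Theorem~5, gives a first-order bound for small perturbations when there is an eigengap at every dual optimizer. They do not determine whether the stronger hypothesis is needed, or whether either bound is optimal. We settle both questions.

Our first contribution is a sharper deterministic bound. Under the hypotheses of XYW's Theorem~5, their amplification factor $1+\mathfrak a$ is reduced to at most $1+\sqrt{\mathfrak a}$, and the restriction to small perturbations is removed. The bound separates the usual Davis--Kahan term from the effect of errors in $G$ scalar regrets.

Our second contribution is the exact condition for first-order recovery. The eigengap must be positive only in those directions of rotation that harm no worst-off group to first order. When this fails, the square-root rate cannot be improved by any estimator. If the eigengap at one dual optimizer is dropped as well, arbitrarily small H\"older exponents occur.

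Our third contribution is the minimax risk in high dimensions. The deterministic bound turns out to be optimal in all of its parameters at once. The empirical estimator of XYW attains the minimax rate when $r\le p^{1-\nu}$ for a fixed $\nu>0$. For larger ranks the rate contains a logarithmic factor, which we attain by correcting the bias of the group benchmarks.

Section~\ref{sec:setup} sets out the problem. Section~\ref{sec:pert} contains the perturbation theory and Section~\ref{sec:minimax} the minimax theory. Section~\ref{sec:disc} lists what remains open. All proofs are in the Supplementary Material that follows the references.

\section{Fair PCA: Formulation and Spectral Conditions}
\label{sec:setup}

\subsection{The regularized criterion and its dual}

There are $G\ge2$ groups with $p\times p$ covariance matrices $\Sigma_a$ and prescribed weights $q$ in the probability simplex $\Delta_G$. Put $\overline\Sigma=\sum_aq_a\Sigma_a$ and $\sigma=\max_a\|\Sigma_a\|_\op$. For $1\le r<p$, the Fantope
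\[
\mathcal F_r=\{H=H^\top:\ 0\preceq H\preceq I,\ \tr H=r\}
\]
is the convex hull of the rank-$r$ orthogonal projectors. We write $\ip AB=\tr(A^\top B)$. For symmetric $A$ with eigenvalues $\theta_1(A)\ge\dots\ge\theta_p(A)$, let
\[
\K_r(A)=\sum_{j\le r}\theta_j(A)=\max_{H\in\mathcal F_r}\ip AH,
\qquad \gap(A)=\theta_r(A)-\theta_{r+1}(A).
\]
Group $a$ has benchmark $c_a=\K_r(\Sigma_a)$ and regret $\cE_a(H)=c_a-\ip{\Sigma_a}H$. Relaxed Fair PCA minimizes $R+\lambda B$ over $\mathcal F_r$, where $R(H)=\ip{\overline\Sigma}{I-H}$ and $B(H)=\max_a\cE_a(H)$.

We divide by $1+\lambda$ and put $t=\lambda/(1+\lambda)\in(0,1]$, so that $t=1$ gives minimax-regret PCA. Up to an additive constant, the criterion becomes
\[
Q(H)=\max_af_a(H),\qquad f_a(H)=tc_a-\ip{A_a}H,\qquad A_a=(1-t)\overline\Sigma+t\Sigma_a .
\]
For $\alpha\in\Delta_G$, the effective covariance and the dual objective are
\[
M(\alpha)=\sum_a\alpha_aA_a=\sum_aw_a(\alpha)\Sigma_a,
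\qquad
\phi(\alpha)=\min_{H\in\mathcal F_r}\sum_a\alpha_af_a(H),
\]
where $w_a(\alpha)=(1-t)q_a+t\alpha_a$. Let $\phi^\star=\max\phi$, and let $\A$ be the set of maximizers. By the minimax theorem, $H$ minimizes $Q$ and $\alpha\in\A$ if and only if
\begin{equation}\label{eq:saddle}
\ip{M(\alpha)}H=\K_r\{M(\alpha)\}
\qquad\text{and}\qquad
\cE_a(H)=B(H)\ \text{ whenever }\alpha_a>0 .
\end{equation}

\subsection{Eigengap conditions and the empirical problem}

\begin{assumption}[Eigengap at one dual optimizer]\label{as:one}
For some $\alpha\in\A$, $\gap\{M(\alpha)\}\ge\delta>0$.
\end{assumption}

By \eqref{eq:saddle}, $Q$ then has a unique minimizer $P$, and $P$ is a projector.

\begin{assumption}[Uniform eigengap and dual growth]\label{as:all}
For every $\alpha\in\A$, $\gap\{M(\alpha)\}\ge\delta>0$. Moreover, for some $\mu\ge0$,
\[
\phi^\star-\phi(\beta)\ge\mu\,\dist_1^2(\beta,\A),\qquad\beta\in\Delta_G,
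\]
where $\dist_1$ is the $\ell_1$ distance.
\end{assumption}

Theorem~4 of XYW shows that the first half of Assumption~\ref{as:all} implies the second with some $\mu>0$. In terms of their constants one may take $\delta=2\delta_\lambda/(1+\lambda)$ and $\mu=\underline\mu_\lambda/\{2G(1+\lambda)\}$.

The empirical problem replaces $\Sigma_a$ by a symmetric matrix $\wh\Sigma_a$ and $c_a$ by a real number $\wh c_a$. Hats denote its ingredients, and $(\wh H,\wh\alpha)$ is any of its saddle points. We call $\wh c_a=\K_r(\wh\Sigma_a)$ the \emph{plug-in} choice; it gives the estimator of XYW. Define
\[
e_n=\max_a\|\wh\Sigma_a-\Sigma_a\|_\op,\qquad
\bar e=\max_a\|\wh A_a-A_a\|_\op,\qquad
\varepsilon=t\max_a|\wh\cE_a(P)-\cE_a(P)| .
\]
Always $\bar e\le e_n$, and for the plug-in choice $\varepsilon\le2tre_n$.

\section{Perturbation Theory for the Fair PCA Projector}
\label{sec:pert}

\subsection{A bound for perturbations of any size}

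\begin{theorem}[Projector perturbation bound]\label{thm:pert}
\textup{(a)} Under Assumption~\ref{as:one},
\[
\|\wh H-P\|_F^2\le\frac{16r\bar e^2}{\delta^2}
+\min\Big\{\frac{8\varepsilon}{\delta},\ \frac{16rt^2\sigma^2}{\delta^2}\Big\}.
\]
\textup{(b)} Under Assumption~\ref{as:all} with $\mu>0$, and with $D=\dist_1(\wh\alpha,\A)$,
\[
\delta\|\wh H-P\|_F^2+\mu D^2\le\frac{12r\bar e^2}{\delta}+\frac{4\varepsilon^2}{\mu}.
\]
If in addition $2\bar e+t\sigma D<\delta$, then $\wh H$ is the only empirical minimizer and is a projector.
\end{theorem}

To compare with XYW, take the plug-in choice and put $\mathfrak a=t^2r\sigma^2/(\mu\delta)$, with $\delta$ and $\mu$ obtained from their constants as above. Their Theorem~5 reads
\[
\|\wh H-P\|_F\le C\,\frac{\sqrt r\,e_n}{\delta}\,(1+\mathfrak a)
\qquad\text{provided that }(1+\mathfrak a)e_n\le c\delta .
\]
Theorem~\ref{thm:pert}(b) gives, for every value of $e_n$,
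\[
\|\wh H-P\|_F\le4\,\frac{\sqrt r\,e_n}{\delta}\Big(1+\frac\delta\sigma\sqrt{\mathfrak a}\Big),
\]
where $\delta\le\sigma$. Their proviso, with $c$ small enough, also implies our condition for uniqueness. The gain comes from bounding the primal and dual errors in a single inequality, instead of bounding the dual error first and then applying Davis--Kahan. As the result is deterministic, it holds for all penalties at once and can be combined with any covariance concentration bound.

\begin{remark}[Separated groups]
Suppose also that $\gap(\Sigma_a)\ge\delta$ for every $a$, with leading projectors $P_a$. For the plug-in choice, Lemma~\ref{lem:fantope} gives
$0\le\wh c_a-c_a-\ip{P_a}{\wh\Sigma_a-\Sigma_a}\le re_n^2/\delta$, so that
\[
\varepsilon\le\max_a|\ip{P_a-P}{\wh\Sigma_a-\Sigma_a}|+re_n^2/\delta .
\]
Take Gaussian samples of size $n\ge p\ge\log G$, with $\sigma$ and $\delta$ fixed. Then part~(a) yields
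$\|\wh H-P\|_F=O_p\{\sqrt{rp/n}+(r\log G/n)^{1/4}\}$. The slow term no longer involves $p$.
\end{remark}

\subsection{The exact condition for first-order recovery}

Now fix a model satisfying Assumption~\ref{as:one}, and choose coordinates in which $P=\diag(I_r,0)$. Let $T_a$ be the lower left block of $A_a$, and let $M_{11}(\alpha)$ and $M_{22}(\alpha)$ be the diagonal blocks of $M(\alpha)$. With $\mathcal I=\{a:\cE_a(P)=B(P)\}$, define
\[
\mathcal C=\{X\in\R^{(p-r)\times r}:\ip{T_a}X\ge0\text{ for all }a\in\mathcal I\},
\qquad
\mathcal L_\alpha X=XM_{11}(\alpha)-M_{22}(\alpha)X .
\]
The cone $\mathcal C$ consists of the infinitesimal rotations of $P$ that do not increase $Q$ to first order. For $\alpha\in\A$, condition \eqref{eq:saddle} shows that $\sum_a\alpha_aT_a=0$, and that the self-adjoint operator $\mathcal L_\alpha$ has smallest eigenvalue $\gap\{M(\alpha)\}\ge0$. The uniform eigengap therefore asks that every such $\mathcal L_\alpha$ be injective. Less is needed.

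\begin{assumption}[Restricted eigengap]\label{as:res}
For every $\alpha\in\A$, $\ker\mathcal L_\alpha\cap\mathcal C=\{0\}$.
\end{assumption}

Let $\mathfrak m(z)$ be the supremum of $\|H'-P\|_F$ over all minimizers $H'$ of all Fair PCA problems whose covariance matrices satisfy $\max_a\|\Sigma_a'-\Sigma_a\|_\op\le z$.

\begin{theorem}[Stability dichotomy]\label{thm:dich}
Suppose Assumption~\ref{as:one} holds. As $z\downarrow0$,
\[
\mathfrak m(z)\asymp z\quad\text{if Assumption~\ref{as:res} holds},
\qquad
\mathfrak m(z)\asymp\sqrt z\quad\text{otherwise}.
\]
In both cases the lower bound is realized by perturbations that move every minimizer by the stated amount.
\end{theorem}

\begin{corollary}[Local minimax rate]\label{cor:local}
Suppose also that every $\Sigma_a$ is positive definite. Observe $n$ centered Gaussian vectors per group, with covariance matrices known to lie within $n^{-1/2}$ of $\Sigma_1,\dots,\Sigma_G$ in operator norm. The minimax expected Frobenius distance to the set of population minimizers has order $n^{-1/2}$ if Assumption~\ref{as:res} holds, and order $n^{-1/4}$ otherwise. The plug-in estimator attains it in both cases.
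\end{corollary}

Square-root stability under quadratic growth is classical (Bonnans and Shapiro, 2000). So is the principle that noncritical multipliers give first-order stability (Izmailov and Solodov, 2014; Mordukhovich and Sarabi, 2018), and the sufficiency of Assumption~\ref{as:res} is an instance of that principle, for which we give a short direct proof. The converse needs a separate construction, because the benchmarks $c_a$ cannot be perturbed independently of the matrices.

Both cases occur. The supplement of XYW has an example with $p=2$ that violates the uniform eigengap. There $T_1=-T_2\ne0$ and both groups belong to $\mathcal I$, so $\mathcal C=\{0\}$ and the rate is still $n^{-1/2}$. For the other case take $r=1$, $q=(1/2,1/2)$ and
\[
\Sigma_1=\diag(4,5,1),\qquad\Sigma_2=\diag(4,1,5).
\]
Then $M(\alpha)=\diag(4,1+4w_1,1+4w_2)$, $\A=\{\alpha:w_1,w_2\le3/4\}$ and $T_1=T_2=0$. The rate is $n^{-1/2}$ for $\lambda<1$ and $n^{-1/4}$ for $\lambda\ge1$.

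Assumption~\ref{as:one} cannot be weakened to exactness and uniqueness of the relaxation. The next result adapts an example of Sturm (2000).

\begin{proposition}[No fixed exponent without an eigengap]\label{prop:nogap}
For every $k\ge1$ there is a model with $r=1$, $\lambda=1$ and $p=G=k+2$ equally weighted groups in which $Q$ has a unique minimizer, this minimizer is a projector, and $\mathfrak m(z)\ge z^{2^{-k}}/4$ for all small $z$.
\end{proposition}

\section{Minimax Theory for Fair PCA}
\label{sec:minimax}

\subsection{Optimal recovery of the principal subspace}

Group $a$ now supplies $n_a$ independent $N(0,\Sigma_a)$ vectors, independently across groups, and $\wh\Sigma_a$ is their second-moment matrix. Let $\mathcal M(\delta,\mu)$ be the class of models with $\sigma\le1$ that satisfy Assumption~\ref{as:all}. Put
\[
n=\min_an_a,\qquad\psi=\frac{\log(p/r)}{\log p},\qquad
\varepsilon_*=t\,r\,\psi\sqrt{p/n}.
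\]

\begin{theorem}[Minimax risk]\label{thm:minimax}
There is an absolute constant $c_0>0$ with the following property. Let $16\le p\le n$, $1\le r\le p/2$, $2\le G\le\mathrm e^p$, $\max_aq_a\le3/4$ and $0<t\le1$. If $0<\delta\le c_0$ and $0\le\mu\le c_0rt^2/(t+\delta)$, then
\begin{equation}\label{eq:rate}
\inf_{\widetilde H}\sup_{\mathcal M(\delta,\mu)}\E\|\widetilde H-P\|_F^2
\asymp
r\wedge\left[
\frac{rp}{\delta^2}\Big(\sum_a\frac{q_a^2}{n_a}+\frac{t^2}n\Big)
+\min\Big\{\frac{rt^2}{\delta^2},\ \frac{\varepsilon_*}\delta,\ \frac{\varepsilon_*^2}{\mu\delta}\Big\}\right],
\end{equation}
with absolute implied constants and the convention $1/0=\infty$. For $\mu=0$ the same rate holds over the larger class defined by $\sigma\le1$ and Assumption~\ref{as:one}.

The rate is attained by $\wh H$ when the benchmarks are estimated as in Theorem~\ref{thm:kyfan}. The plug-in estimator satisfies the upper bound with $\psi$ replaced by $1$.
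\end{theorem}

The first term in the brackets is the error of ordinary PCA for a weighted covariance matrix. The second is the cost of not knowing the group regrets. The upper bounds do not use the restrictions on $q$, $\delta$ and $\mu$.

For an interpretation, fix $t$ and $\delta$, and let $r\le p^{1-\nu}$, so that $\nu\le\psi\le1$. The minimax risk is then of order
\[
\frac{rp}n+\min\Big\{r\sqrt{\frac pn},\ \frac{r^2p}{\mu n}\Big\}.
\]
Without a lower bound on $\mu$, the Frobenius error is of order $(r^2p/n)^{1/4}$, even under a uniform eigengap. With $\mu$ of constant order and $n\ge r^2p$, the risk is $r$ times that of ordinary PCA. The ordinary rate $rp/n$ returns when $\mu\asymp r$.

\subsection{Optimal estimation of the group benchmarks}

The factor $\psi$ comes from the following result, in which the order of the moment is deliberately equal to the dimension.

\begin{theorem}[Minimax rate for the Ky Fan functional]\label{thm:kyfan}
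Let $2r\le p\le n$, and observe $n$ independent $N(0,\Sigma)$ vectors in $\R^p$. There is an estimator $\widetilde c$ such that
\[
\sup_{\|\Sigma\|_\op\le1}\big(\E|\widetilde c-\K_r(\Sigma)|^p\big)^{1/p}\le Cr\psi\sqrt{p/n}.
\]
Conversely, every estimator has root mean squared error at least $cr\psi\sqrt{p/n}$ for some $\Sigma$ with $\|\Sigma\|_\op\le1$. The constants $c,C>0$ are absolute.
\end{theorem}

The estimator smooths $\K_r$ and combines plug-in values computed at several sample sizes. This method of bias reduction is that of Jiao and Han (2020) and Koltchinskii (2022, 2024); here the number of sample sizes grows like $\log p$. Logarithmic rates for estimating the whole spectrum appear in Kong and Valiant (2017). The lower bound uses priors with matching moments, following Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011), together with a second-moment calculation for a single random spike as in Cai, Ma and Wu (2015).

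\section{Discussion}
\label{sec:disc}

Fair PCA is harder to estimate than ordinary PCA because small errors in the group regrets can change which group the subspace should favor. Theorem~\ref{thm:pert} quantifies this effect, Theorem~\ref{thm:dich} says exactly when it is of first order, and Theorem~\ref{thm:minimax} shows that no estimator avoids it.

Some cases are not covered. The minimax theorem assumes Gaussian data, $n\ge p$, $r\le p/2$, and no aggregate weight above $3/4$; it does not treat classes defined by effective rank. Corollary~\ref{cor:local} concerns risk over shrinking neighborhoods and does not give a limit law at a fixed model. When Assumption~\ref{as:one} fails, we do not identify the stability exponent of a given model.

\clearpage
\section*{Supplementary material}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}

\section{Notation and auxiliary results}

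The letters $c$ and $C$ denote positive constants that may change from line to line. They are absolute, except in the proofs of Theorem~\ref{thm:dich} and Corollary~\ref{cor:local}, where they may depend on the model. Symbols introduced inside a proof are local to it. For a rank-$r$ projector $P$ and $H\in\mathcal F_r$, put $\ell(P,H)=r-\ip PH\ge0$. The last inequality in the next lemma is the curvature bound of Vu et al.\ (2013).

\begin{lemma}[Fantope inequalities]\label{lem:fantope}
Let $\ell=\ell(P,H)$ and let $A$ be symmetric. Then
\[
\|H-P\|_F^2\le2\ell,\qquad|\ip A{H-P}|\le2\|A\|_\op\sqrt{r\ell}.
\]
If $P$ is a leading projector of $A$, then $\ip A{P-H}\ge\gap(A)\,\ell$.
\end{lemma}

\begin{proof}
The first inequality follows from $\tr H^2\le r$. If $H$ is a projector, then $H-P$ has rank at most $2r$, so its nuclear norm is at most $2\sqrt{r\ell}$. Convexity of the norm and concavity of the square root extend this to $\mathcal F_r$. For the last claim, use an eigenbasis of $A$ with $P=\diag(I_r,0)$, in which $\sum_{i\le r}(1-H_{ii})=\sum_{i>r}H_{ii}=\ell$ and all the summands are nonnegative.
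\end{proof}

Let $P$ minimize $Q$, and put $s_a=Q(P)-f_a(P)=t\{B(P)-\cE_a(P)\}\ge0$. Since $\phi^\star=Q(P)$, we have the identity, also used by XYW,
\begin{equation}\label{eq:dualgap}
\phi^\star-\phi(\beta)=\ip\beta s+\max_{H\in\mathcal F_r}\ip{M(\beta)}{H-P}.
\end{equation}

We use the following standard facts. Suppose the samples are Gaussian, $\sigma\le1$ and $n_a\ge p/2$. Bernstein's inequality, with a net of the sphere for the first bound (see Vershynin, 2012), gives for any $q\in\Delta_G$
\begin{equation}\label{eq:conc}
\Big\|\,\big\|\textstyle\sum_aq_a(\wh\Sigma_a-\Sigma_a)\big\|_\op\Big\|_{L^{2p}}
\le C_1\Big(p\sum_a\frac{q_a^2}{n_a}\Big)^{1/2},
\qquad
\big\|\ip P{\wh\Sigma_a-\Sigma_a}\big\|_{L^p}\le C\sqrt{\frac{rp}{n_a}} .
\end{equation}
The maximum of at most $\mathrm e^p$ random variables has $L^p$ norm at most $\mathrm e$ times the largest individual $L^p$ norm. For covariance matrices with eigenvalues in a fixed compact subset of $(0,\infty)$, the Kullback--Leibler divergence between $N(0,\Sigma)$ and $N(0,\Sigma')$ is at most $C\|\Sigma-\Sigma'\|_F^2$.

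Finally, suppose two priors give data distributions at total variation distance at most $1/2$, and the target values under the two priors are at distance at least $\Delta$. Le Cam's testing bound then shows that the minimax squared risk is at least $\Delta^2/16$.

\section{Proofs for Section 3: Perturbation Theory}

\subsection{Proof of the perturbation bound}

\begin{proof}[Proof of Theorem~\ref{thm:pert}]
Take $\alpha\in\A$ with $\gap\{M(\alpha)\}\ge\delta$. Write $\ell=\ell(P,\wh H)$, $\xi_a=t\{\wh\cE_a(P)-\cE_a(P)\}$ and
\[
Z=\ip{\wh\alpha}s+\ip{\wh M(\wh\alpha)}{\wh H-P}\ge0 .
\]
The number $\wh f_a(P)+s_a-\xi_a$ does not depend on $a$, and $\ip\alpha s=0$. Since $\wh\alpha$ is supported on the maximizers of $a\mapsto\wh f_a(\wh H)$,
\[
0\le\sum_a(\wh\alpha_a-\alpha_a)\wh f_a(\wh H)
=\ip{\wh\alpha-\alpha}\xi-Z+\ip{\wh M(\alpha)}{\wh H-P}.
\]
By Lemma~\ref{lem:fantope}, the last term is at most $-\delta\ell+2\bar e\sqrt{r\ell}\le-\delta\ell/2+2r\bar e^2/\delta$. Hence
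\begin{equation}\label{eq:key}
Z+\frac{\delta\ell}2\le\varepsilon\|\wh\alpha-\alpha\|_1+\frac{2r\bar e^2}\delta .
\end{equation}
As $\|\wh\alpha-\alpha\|_1\le2$, this gives $\ell\le4r\bar e^2/\delta^2+4\varepsilon/\delta$.

Next, $M(\wh\alpha)-M(\alpha)$ is a difference of two positive semidefinite matrices, each of norm at most $t\sigma\|\wh\alpha-\alpha\|_1/2$. It therefore satisfies the same norm bound, and
\[
\delta\ell\le\ip{M(\alpha)-\wh M(\wh\alpha)}{P-\wh H}\le2(\bar e+t\sigma)\sqrt{r\ell}.
\]
Thus $\ell\le8r(\bar e^2+t^2\sigma^2)/\delta^2$. The two bounds on $\ell$ prove (a).

For (b), let $\alpha$ be an $\ell_1$-nearest point of $\A$ to $\wh\alpha$, and put $\beta=(\alpha+\wh\alpha)/2$. Then $\dist_1(\beta,\A)\ge D/2$. For every $H\in\mathcal F_r$, optimality of $\wh H$ and Lemma~\ref{lem:fantope} give
\[
2\ip{M(\beta)}{H-P}
\le\ip{\wh M(\wh\alpha)}{\wh H-P}+2\bar e\sqrt{r\ell(P,H)}-\delta\ell(P,H)
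\le\ip{\wh M(\wh\alpha)}{\wh H-P}+\frac{r\bar e^2}\delta .
\]
Applying \eqref{eq:dualgap} and the growth condition at $\beta$, we obtain $\mu D^2/2\le Z+r\bar e^2/\delta$. Insert this into \eqref{eq:key} and use $\varepsilon D\le\mu D^2/4+\varepsilon^2/\mu$ to get
\[
\frac{\mu D^2}4+\frac{\delta\ell}2\le\frac{\varepsilon^2}\mu+\frac{3r\bar e^2}\delta .
\]
This is the required bound. Finally, Weyl's inequality gives $\gap\{\wh M(\wh\alpha)\}\ge\delta-2\bar e-t\sigma D$. When this is positive, the empirical version of \eqref{eq:saddle} identifies $\wh H$ as the leading projector of $\wh M(\wh\alpha)$.
\end{proof}

\subsection{Proof of the stability dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Theorem~\ref{thm:pert}(a) gives $\mathfrak m(z)=O(\sqrt z)$. Conjugating all the $\Sigma_a$ by a common small rotation that moves $P$ gives $\mathfrak m(z)\ge cz$.

\emph{Sufficiency.} Suppose $\mathfrak m(z)$ is not $O(z)$. Then there are perturbations of size at most $z_k\to0$, with saddle points $(H_k,\alpha_k)$, such that $\|H_k-P\|_F/z_k\to\infty$. Write
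\[
H_k=\begin{pmatrix}I-U_k&X_k^\top\\X_k&W_k\end{pmatrix}.
\]
The matrices $U_k$ and $W_k$ are positive semidefinite with trace $\ell(P,H_k)$, which is $O(z_k)$ by \eqref{eq:key}. Thus $X_k\to0$ and $\|X_k\|_F/z_k\to\infty$. Pass to a subsequence along which $X_k/\|X_k\|_F\to X\neq0$, $\alpha_k\to\alpha$, and $\alpha_k$ has a fixed support $S$. The dual objectives converge uniformly, so $\alpha\in\A$.

The perturbed affine functions differ from the $f_a$ by $O(z_k)$, and so do the optimal values. Also $f_a(H_k)=f_a(P)-2\ip{T_a}{X_k}+O(z_k)$. It follows that
\[
s_a+2\ip{T_a}{X_k}\ge-O(z_k)\ \text{ for all }a,
\qquad
s_a+2\ip{T_a}{X_k}=O(z_k)\ \text{ for }a\in S .
\]
Therefore $S\subseteq\mathcal I$, $X\in\mathcal C$, and $\ip{T_a}X=0$ for $a\in S$.

A maximizer of $\ip A\cdot$ over $\mathcal F_r$ commutes with $A$, as one sees by differentiating along orthogonal conjugations. Hence $M(\alpha_k)H_k-H_kM(\alpha_k)=O(z_k)$. The lower left block of this relation is
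\[
\sum_{a\in S}\alpha_{k,a}T_a=\mathcal L_{\alpha_k}X_k+O(z_k).
\]
The left side is orthogonal to $X$. Dividing by $\|X_k\|_F$ and passing to the limit gives $\ip{\mathcal L_\alpha X}X=0$. Since $\mathcal L_\alpha\succeq0$, we have $\mathcal L_\alpha X=0$, so Assumption~\ref{as:res} fails.

\emph{Necessity.} Let $\alpha\in\A$ and $0\ne X\in\mathcal C$ satisfy $\mathcal L_\alpha X=0$. Let $S$ be the support of $\alpha$, write $w=w(\alpha)$, and for $\tau\ge0$ put
\[
K=\begin{pmatrix}0&-X^\top\\X&0\end{pmatrix},\qquad P_\tau=\exp(\tau K)P\exp(-\tau K).
\]
The matrix $K$ commutes with $M(\alpha)$, so every $P_\tau$ is a leading projector of $M(\alpha)$. Also $\|P_\tau-P\|_F\asymp\tau$ as $\tau\downarrow0$. From $\sum_a\alpha_aT_a=0$ and $X\in\mathcal C$ we get $\ip{T_a}X=0$ for $a\in S$. Since $f_a(P_\tau)=f_a(P)-2\tau\ip{T_a}X+O(\tau^2)$ for every $a$, it follows that
\begin{equation}\label{eq:nearactive}
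\cE_a(P_\tau)\ge B(P_\tau)-C\tau^2,\qquad a\in S .
\end{equation}

Suppose first that $B(P)>0$. Set $b=\min_{a\in S}\cE_a(P_\tau)-\tau^2$, which exceeds $B(P)/2$ for small $\tau$. If $\Sigma_a$ is replaced by $\Sigma_a+xP_\tau$ with $x\ge0$, its regret at $P_\tau$ becomes
\[
\rho_a(x)=\max_{H\in\mathcal F_r}\{\ip{\Sigma_a}{H-P_\tau}-x\,\ell(P_\tau,H)\}.
\]
If $\rho_a(x)\ge b$, then Lemma~\ref{lem:fantope} shows that a maximizing $H$ has $\ell(P_\tau,H)\ge c$. Hence $b\le B(P_\tau)-cx$, and $x\le C\tau^2$ by \eqref{eq:nearactive}. By continuity, every group with $\cE_a(P_\tau)>b$ has some $x_a\in(0,C\tau^2]$ with $\rho_a(x_a)=b$. Put $x_a=0$ for the other groups.

In the model $\Sigma_a+x_aP_\tau$, the largest regret at $P_\tau$ is $b$, and all groups in $S$ attain it. The effective covariance at $\alpha$ is $M(\alpha)+(\sum_aw_ax_a)P_\tau$, where the coefficient is positive. It has a strict eigengap and leading projector $P_\tau$. By \eqref{eq:saddle}, $P_\tau$ is the unique minimizer. A perturbation of size $C\tau^2$ has thus moved the solution by at least $c\tau$.

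Suppose next that $B(P)=0$. Each $\cE_a(P_\tau)$ is smooth, nonnegative and zero at $\tau=0$, so it is $O(\tau^2)$. Moreover $\sum_aw_a\cE_a(P_\tau)=\ip{M(\alpha)}{P-P_\tau}=0$, so $\cE_a(P_\tau)=0$ whenever $w_a>0$. Fix $0<\tau_0<\pi/(2\|X\|_\op)$ and let $L(H)=\ell(P_{\tau_0},H)$. If $x_i$ are the singular values of $X$, then $L(P_\tau)=\sum_i\sin^2\{(\tau_0-\tau)x_i\}$. This is positive and has negative derivative at $\tau=0$.

Add $zP_{\tau_0}$ to each $\Sigma_a$ with $w_a>0$. The regrets of these groups become $\cE'_a=\cE_a+zL$, and the others are unchanged. Up to a constant, the new criterion is
\[
(1-t)\sum_aq_a\cE_a'+t\max_a\cE_a'\ \ge\ \sum_aw_a\cE_a'\ \ge\ zL .
\]
At $P_\tau$ with $\tau=c\sqrt z$ and $c$ small, it equals $zL(P_\tau)$, because groups with $w_a=0$ have $(1-t)q_a=0$ and regret $O(c^2z)$. Every minimizer $H'$ therefore satisfies $L(H')\le L(P_\tau)\le L(P)-c'\sqrt z$. As $L$ is Lipschitz, $\|H'-P\|_F\ge c''\sqrt z$.
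\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
The function $\mathfrak m$ is bounded, so the upper bounds of Theorem~\ref{thm:dich} hold for all $z>0$. Under any model in the neighborhood, the loss of the plug-in estimator is at most $\mathfrak m(e_n+n^{-1/2})+\mathfrak m(n^{-1/2})$, and $\E e_n=O(n^{-1/2})$ uniformly. For the lower bound, test the central model against the perturbation from Theorem~\ref{thm:dich} with $z=cn^{-1/2}$. The divergence is $O(c^2)$, so Le Cam's argument applies for small $c$.
\end{proof}

\subsection{An example without an optimal eigengap}

\begin{proof}[Proof of Proposition~\ref{prop:nogap}]
Use an orthonormal basis $u_0,\dots,u_k,u_*$, and write $u\circ v=(uv^\top+vu^\top)/2$. Let $D_0=0$, $D_1=u_1\circ u_1$, and $D_j=u_j\circ u_j-u_0\circ u_{j-1}$ for $2\le j\le k$. With $\kappa=1/(4k)$ and $C_0=3k+7$, define
\[
\Sigma_j=C_0I+u_*\circ u_*-\kappa D_j\quad(0\le j\le k),\qquad
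\Sigma_{k+1}=C_0I-(3k+5)u_*\circ u_*+\kappa\sum_jD_j .
\]
Then $\overline\Sigma=C_0I-2u_*\circ u_*$, and $\cE_j(H)=1-H_{**}+\kappa\ip{D_j}H$ for $j\le k$. If $H_{**}=0$, then $\cE_{k+1}(H)\le1/2$. After subtracting a constant, $R+B$ is therefore at least $H_{**}+\kappa\max_j\ip{D_j}H\ge0$, and it vanishes at $u_0u_0^\top$. A minimizer has $H_{**}=H_{11}=0$. Then $H_{01}=0$, so $H_{22}=0$, and so on. Hence $P=u_0u_0^\top$ is the unique minimizer.

Add $z(u_*\circ u_*+u_0\circ u_k)$ to $\Sigma_0$ and subtract it from $\Sigma_{k+1}$. This leaves $R$ unchanged and makes $\cE_0(H)=(1+z)(1-H_{**})-zH_{0k}$. For $z\le1$, the shifted criterion is now at least $z(1-H_{0k})$. Let $v$ be the unit vector with $v_*=0$, $v_j=z^{2^{-j}}/2$ for $1\le j\le k$, and $v_0>0$. For small $z$ we have $v_0\ge1/2$, $\ip{D_1}{vv^\top}=z/4$, and $\ip{D_j}{vv^\top}\le0$ for $j\ge2$. So the shifted criterion equals $z(1-v_0v_k)$ at $vv^\top$. Every minimizer thus has $H_{0k}\ge v_0v_k\ge z^{2^{-k}}/4$.
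\end{proof}

\section{Proofs for Section 4: Minimax Theory}

Throughout this section, $\eta=\sqrt{p/n}$.

\subsection{Bias reduction for the Ky Fan functional}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:kyfan}]
If $r\le p^{0.9}$ or $p$ is bounded, then $\psi\ge c$, and $\K_r(\wh\Sigma)$ suffices by \eqref{eq:conc}. Assume therefore that $r>p^{0.9}$ and that $p$ is large. Put
\[
k=\Big\lfloor\frac{\log p}{13}\Big\rfloor\ge2,\qquad
\Omega=\frac k{2\mathrm e^{15}C_1\eta},\qquad
j=\lceil\log(p/r)\rceil+1,\qquad
b=\frac{4j}\Omega\asymp\psi\eta .
\]

\emph{Smoothing.} Let $Y_0$ have density proportional to $(\sin y/y)^{2j}$. Integrating over $|y|\le j^{-1/2}$ shows that the normalizing integral is at least $4/(3\sqrt j)$. Hence
\[
\E(Y_0-2)_+\le\tfrac34\sqrt j\int_2^\infty y^{1-2j}\,dy\le3\cdot4^{-j}\le r/p .
\]
Let $Y=bY_0/2$ and $g(x)=\E(x+Y)_+$. Then $g(x)\ge x_+$, $0\le g'\le1$, and $g(x-b)\le x_++br/p$. The Fourier transform of $g''$ is bounded by one and vanishes outside $[-\Omega,\Omega]$.

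Define $F(x)=rx+\tr g(\Sigma-xI)$ and write $\theta_r=\theta_r(\Sigma)$. The function $rx+\tr(\Sigma-xI)_+$ has minimum $\K_r(\Sigma)$, attained at $\theta_r$. Therefore
\begin{equation}\label{eq:smooth}
F\ge\K_r(\Sigma)\ \text{ everywhere},\qquad
F\le\K_r(\Sigma)+3rb\ \text{ on }[\theta_r+b,\theta_r+2b].
\end{equation}

\emph{Extrapolation.} For $1\le i\le k$, let $m_i=n-(i-1)\lfloor n/(2k)\rfloor$, and let $\wh\Sigma^{(i)}$ be the second-moment matrix of the first $m_i$ observations. Put
\[
\omega_i=\prod_{l\ne i}\frac{m_i}{m_i-m_l},\qquad
\widetilde F(x)=rx+\sum_i\omega_i\tr g(\wh\Sigma^{(i)}-xI).
\]
By Lagrange interpolation, $\sum_i\omega_ih(1/m_i)=h(0)$ for every polynomial $h$ of degree less than $k$. The $m_i$ lie in $[n/2,n]$ and are at least $n/(4k)$ apart, so
\[
\sum_i|\omega_i|\le\frac{(8k)^{k-1}}{(k-1)!}\le(8\mathrm e)^k\le p^{1/4}.
\]

For symmetric $A$ and $E$ and real $u$, Duhamel's formula bounds the operator norm of the $k$th derivative of $y\mapsto\exp\{\mathrm iu(A+yE)\}$ by $|u|^k\|E\|_\op^k$. Fourier inversion of $g''$ then gives
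\[
\Big|\frac{d^k}{dy^k}\tr g(A+yE)\Big|
\le\frac{p\|E\|_\op^k}{2\pi}\int_{-\Omega}^\Omega|u|^{k-2}\,du
\le p\,\Omega^{k-1}\|E\|_\op^k .
\]
Take $A=\Sigma-xI$ and $E=\wh\Sigma^{(i)}-\Sigma$, and expand $\tr g(A+E)$ to order $k-1$.

The term of order $l\ge1$ is an $l$-linear form evaluated at an average of $m_i$ centered i.i.d.\ matrices. Only index patterns in which every observation is repeated contribute to its expectation. That expectation is therefore a polynomial in $1/m_i$ of degree less than $l$, with zero constant term and with coefficients that do not depend on $i$. The weights $\omega_i$ cancel it exactly. Bounding the remainders by \eqref{eq:conc}, we get
\[
|\E\widetilde F(x)-F(x)|
\le p^{5/4}\Omega^{-1}\Big(\frac{2\mathrm eC_1\eta\Omega}k\Big)^k
=p^{5/4}\Omega^{-1}\mathrm e^{-14k}\le Cp^{1/4}\eta .
\]

Write $\wh\Sigma^{(i)}=\Sigma^{1/2}ZZ^\top\Sigma^{1/2}/m_i$ with $Z$ standard Gaussian. As a function of $Z$, $\tr g(\wh\Sigma^{(i)}-xI)$ has gradient of norm at most $2\|Z\|_F/m_i$, and this has $L^p$ norm at most $C\eta$. The Gaussian inequality $\|h(Z)-\E h(Z)\|_{L^p}\le C\sqrt p\,\|\,|\nabla h(Z)|\,\|_{L^p}$ (Pisier, 1986) now yields
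\begin{equation}\label{eq:Ftilde}
\|\widetilde F(x)-F(x)\|_{L^p}\le Cp^{3/4}\eta\qquad\text{for every }x .
\end{equation}

\emph{The estimator.} Minimize $\widetilde F$ over the points $x\in b\mathbb Z$ with $|x-\theta_r(\wh\Sigma)|\le p\eta$. Let $\widetilde c$ be the point of the interval $\K_r(\wh\Sigma)\pm pr\eta$ nearest to the minimum value. Put $e=\|\wh\Sigma-\Sigma\|_\op$.

If $e\le p\eta/2$, this interval contains $\K_r(\Sigma)$. The grid then meets $[\theta_r+b,\theta_r+2b]$, and it lies in the nonrandom set $\mathcal G=b\mathbb Z\cap[\theta_r-2p\eta,\theta_r+2p\eta]$, which has at most $Cp\log p\le\mathrm e^p$ points. If $e>p\eta/2$, the error is at most $3re\le6re^2/(p\eta)$. So by \eqref{eq:smooth}, in all cases
\[
|\widetilde c-\K_r(\Sigma)|\le3rb+\max_{\mathcal G}|\widetilde F-F|+\frac{6re^2}{p\eta}.
\]
By \eqref{eq:conc} and \eqref{eq:Ftilde}, the $L^p$ norm of the right side is at most $C(r\psi+p^{3/4}+r/p)\eta\le Cr\psi\eta$.
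\end{proof}

\subsection{Indistinguishable covariance spectra}

Let $\mathfrak d_x$ denote the unit mass at $x$.

\begin{lemma}[One-sided moment matching]\label{lem:moment}
Let $1\le k\le K$ be integers and $d=k/(10^4K)$. There is a signed measure $\nu$ on $[-1,1]$ such that $\int f\,d\nu=f(d)$ for all polynomials $f$ of degree at most $K$, and
\[
\nu_+([-1,1])\le51^k,\qquad\int y_+\,d|\nu|(y)\le2\cdot10^{-4}d .
\]
\end{lemma}

\begin{proof}
Let $g$ be a polynomial of degree at most $K$, with supremum norm $\|g\|$ on $[-1,1]$. The Bernstein--Walsh inequality gives $|g(z)|\le(|z|+\sqrt{1+|z|^2})^K\|g\|\le\mathrm e^{K|z|}\|g\|$ for complex $z$. By Cauchy's estimate, the $j$th coefficient of $g$ is at most $(\mathrm eK/j)^j\|g\|$ in absolute value. On $[-2d,2d]$, the terms of degree above $k$ therefore contribute at most $2\cdot10^{-3(k+1)}\|g\|$.

Let $L_0,\dots,L_k$ be the Lagrange polynomials for the nodes $x_j=-d(1+j/k)$. Then $\sum_j|L_j(d)|\le(6k)^k/k!\le17^k$. Interpolation is exact in degree $k$, so
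\[
\Big|g(d)-\sum_jL_j(d)g(x_j)\Big|\le2(1+17^k)10^{-3(k+1)}\|g\|\le10^{-4}\|g\| .
\]
Bernstein's inequality $|g'(y)|\le K\|g\|/\sqrt{1-y^2}$ shows that $\|g\|$ is at most twice the supremum of $|g|$ on $\{1/(4K)\le|y|\le1\}$. By the Hahn--Banach theorem, the functional $g\mapsto g(d)-\sum_jL_j(d)g(x_j)$ is represented by a signed measure $\nu'$ on that set, of total variation at most $2\cdot10^{-4}$.

Apply this representation to $g(y)=\{f(y)-f(0)\}/y$. It gives $f(d)-f(0)=\int\{f-f(0)\}\,d\nu_1$, where
\[
\nu_1=\sum_jL_j(d)\frac d{x_j}\,\mathfrak d_{x_j}+\frac dy\,\nu'(dy)
\]
has total variation at most $2\cdot17^k$. Take $\nu=\nu_1+\{1-\nu_1(\R)\}\mathfrak d_0$. Its positive part has mass at most $2\cdot17^k+1\le51^k$, and only $\nu'$ contributes on $(0,1]$.
\end{proof}

\begin{lemma}[Two priors on the spectrum]\label{lem:priors}
There is an absolute constant $c_1>0$ such that the following holds. Let $2r\le m\le n$ and
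$0<\zeta\le c_1\sqrt{m/n}\,\log(m/r)/\log m$. There are two priors on the symmetric $m\times m$ matrices $\Xi$ with
\[
\|\Xi\|_\op\le1/10,\qquad\theta_r(\Xi)\ge0,\qquad\K_r(\Xi)\le r\zeta,
\]
such that the values of $\K_r(\Xi)$ under the two priors are at least $c_1r\zeta$ apart, and the two mixtures of $N(0,I+\Xi)^{\otimes n}$ are at total variation distance at most $1/2$.
\end{lemma}

\begin{proof}
For bounded $m$, use $\Xi=0$ and $\Xi=\zeta I$, whose divergence is at most $Cnm\zeta^2\le Cc_1^2m^2$. Now let $m$ be large. Take $N=\lfloor c_2m\rfloor$ independent uniform unit vectors $v_i\in\R^m$, and let $V=(v_1,\dots,v_N)$. For a small absolute $c_2\le1/2$, the eigenvalues of $V^\top V$ lie in $[1/2,2]$ with probability at least $1-2\mathrm e^{-cm}$ (Vershynin, 2012, Theorem~5.58). Put
\[
r_0=\min\Big\{r,\Big\lfloor\frac N{1020}\Big\rfloor\Big\},\qquad
\rho=\frac{20r_0}N,\qquad
k=\Big\lfloor\frac{\log(1/\rho)}{\log51}\Big\rfloor,\qquad K=\lceil\log m\rceil .
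\]
Then $r_0\asymp r$, $1\le k\le K$ and $k\asymp\log(m/r)$. Take $d$ and $\nu$ from Lemma~\ref{lem:moment}, and let $\Lambda=\nu_+(\R)\le1/\rho$. Since $\nu(\R)=1$,
\[
\pi_0=\rho\nu_++(1-\rho\Lambda)\mathfrak d_0,\qquad
\pi_1=\rho(\mathfrak d_d+\nu_-)+(1-\rho\Lambda)\mathfrak d_0
\]
are probability measures, and their first $K$ moments agree. Draw $y_1,\dots,y_N$ independently from $\pi_0$ or from $\pi_1$, independently of $V$, and set
\[
\Xi=\vartheta\sum_iy_iv_iv_i^\top,\qquad\vartheta=\frac\zeta{1000d}.
\]
For small $c_1$ we have $\vartheta\le\sqrt{m/n}/20$.

\emph{Separation.} The kernel of $\Xi$ has dimension at least $r$, so $\theta_r(\Xi)\ge0$. Also $\K_r(\Xi)\le\vartheta\sum_i(y_i)_+$. On the above event for $V$, we have $\|\Xi\|_\op\le2\vartheta\le1/10$.

Under $\pi_0$, Markov's inequality gives $\sum_i(y_i)_+\le r_0d/10$ with probability at least $0.96$. Under $\pi_1$, it gives $\sum_i(y_i)_+\le1000r_0d$ with probability at least $0.97$. Also under $\pi_1$, Chebyshev's inequality shows that at least $r_0$ of the $y_i$ equal $d$ with probability at least $0.94$.

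The nonzero eigenvalues of $\Xi$ are those of $\vartheta(V^\top V)^{1/2}\diag(y)(V^\top V)^{1/2}$. The min--max principle therefore gives $\theta_{r_0}(\Xi)\ge\vartheta d/2$ on the last event. Outside events of total probability at most $0.13+o(1)$, we thus have
\[
\K_r(\Xi)\le\vartheta r_0d/10\ \text{ under }\pi_0,\qquad
\vartheta r_0d/2\le\K_r(\Xi)\le r_0\zeta\ \text{ under }\pi_1 .
\]
The separation is at least $4\cdot10^{-4}r_0\zeta$.

\emph{Total variation.} Define the data arbitrarily when $I+\Xi$ is not positive definite. We change the law of one $y_i$ at a time, conditioning on the other $N-1$ spikes. Except with probability $2\mathrm e^{-cm}$, these give a covariance matrix $\Sigma_0$ with $\|\Sigma_0-I\|_\op\le1/10$. Let $L_{y,v}$ be the likelihood ratio of $N(0,\Sigma_0+\vartheta yvv^\top)^{\otimes n}$ with respect to $N(0,\Sigma_0)^{\otimes n}$. Gaussian integration under the latter law gives
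\[
\E L_{y,v}L_{y',v'}=\{1-\vartheta^2yy'(v^\top\Sigma_0^{-1}v')^2\}^{-n/2}.
\]
Write $(x)_j$ for the rising factorial. For independent uniform $v$ and $v'$,
\[
\E(v^\top\Sigma_0^{-1}v')^{2j}\le4^j(1/2)_j/(m/2)_j .
\]
Expand in powers of $yy'$. The first $K$ moments of $\pi_0$ and $\pi_1$ agree, and the others differ by at most $2$. The squared $L^2$ distance between the two mixed likelihood ratios is therefore at most
\[
4\sum_{j>K}\frac{(n/2)_j}{j!}(4\vartheta^2)^j\frac{(1/2)_j}{(m/2)_j}
\le4\sum_{j>K}\Big(\frac{4n\vartheta^2}m\Big)^j\le100^{-K}.
\]
Summing over the $N$ changes bounds the total variation distance by $N(10^{-K}+2\mathrm e^{-cm})=o(1)$. Conditioning each prior on its good event adds at most $0.13+o(1)$, which proves the lemma.
\end{proof}

The lower bound in Theorem~\ref{thm:kyfan} follows from Le Cam's bound on taking $m=p$, $\Sigma=0.9(I+\Xi)$ and the largest admissible $\zeta$.

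\subsection{Two families of Fair PCA models}

Assume $p\ge8r$, $\delta\le1/200$ and $\max_aq_a\le3/4$, and label the groups so that $n_1=n$. Let $m=\lfloor p/3\rfloor$ and $p_0=p-m-3r$; both are at least $\max(2r,p/4)$. Split $\R^p$ into three blocks, of dimensions $2r+p_0$, $m$ and $r$. Let $(Y_0,Y_1,Y_2)$ be an orthonormal basis of the first block, divided into $r$, $r$ and $p_0$ columns. Put
\[
P_0=Y_0Y_0^\top,\qquad J=Y_0Y_1^\top+Y_1Y_0^\top,\qquad\iota=(1,-1,0,\dots,0).
\]
For $0<h\le1/200$, symmetric matrices $E_a$ with $\|E_a\|_\op\le h$, and $\Xi$ with $\|\Xi\|_\op\le1/10$ and $\theta_r(\Xi)\ge0$, define
\begin{align*}
S_a&=0.8I+\delta P_0+E_a+h\{\iota_a-(1-t)(q_1-q_2)\}J,\\
\Sigma_a&=S_a\oplus0.9\,\mathbf 1\{a=1\}(I_m+\Xi)\oplus0.9\,\mathbf 1\{a=2\}I_r .
\end{align*}
The last two blocks set the benchmarks of groups 1 and 2, while the solution stays in the first block. For $0\le x\le1/2$, let $\alpha=((1+x)/2,(1-x)/2,0,\dots,0)$ and $w=w(\alpha)$. We use two choices, each with an angle $0\le\gamma\le\pi/12$ and a projector $P=YY^\top$.

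\emph{Family I.} Take $h=1/200$, $\Xi=0$ and $x=0$. For a $p_0\times r$ matrix $U$ with orthonormal columns, put
\[
Y=Y_0\cos\gamma+Y_2U\sin\gamma,\qquad
E_a=\frac{w_a\delta}{n_a\mathsf v}\,(P-P_0-I\sin^2\gamma),\qquad
\mathsf v=\sum_a\frac{w_a^2}{n_a}.
\]
The angle will be chosen so that $\|E_a\|_\op\le h$.

\emph{Family II.} Take $E_a=0$, and suppose $\K_r(\Xi)\le r\zeta$ with $\zeta\le\min(h,th^2/\delta)$. Put
\[
Y=Y_0\cos\gamma+Y_1\sin\gamma,\qquad
\sin2\gamma=\frac{0.9\,\K_r(\Xi)}{2hr},\qquad x=\frac{\delta\tan2\gamma}{2th}.
\]
The condition on $\zeta$ ensures that $\gamma\le\pi/12$ and $x\le1/2$.

\begin{lemma}[Solutions of the two families]\label{lem:family}
In both families, $P$ is the Fair PCA projector and the model belongs to $\mathcal M(\delta,\mu_h)$, where
\[
\mu_h=\frac{rt^2h^2}{32(\delta+th)}.
\]
\end{lemma}

\begin{proof}
The eigenvalues of every $S_a$ lie in $[0.78,0.82]$, and $\sigma\le1$. Since $w_1,w_2\le3/4$, the last two blocks of $M(\alpha)$ have norm at most $3/4$. Its leading $r+1$ eigenvalues therefore belong to the first block, which equals
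\[
0.8I+\delta P_0+\sum_aw_aE_a+thxJ .
\]
In Family I this is $(0.8-\delta\sin^2\gamma)I+\delta P$. In Family II it is $0.8I$ plus $r$ copies of the matrix $\bigl(\begin{smallmatrix}\delta&thx\\thx&0\end{smallmatrix}\bigr)$, which has eigenvalues $\delta(1\pm\sec2\gamma)/2$ and leading eigenvector $(\cos\gamma,\sin\gamma)$. In both cases $P$ is the leading projector and the gap is at least $\delta$.

We have $c_1=0.9\{r+\K_r(\Xi)\}$ and $c_2=0.9r$, so
\[
\cE_1(P)-\cE_2(P)=0.9\,\K_r(\Xi)-\ip{E_1-E_2+2hJ}P=0 .
\]
Here we used $\ip{E_a}P=\ip JP=0$ in Family I, and $\ip JP=r\sin2\gamma$ in Family II. The common regret is at least $0.08r$, whereas $\cE_a(P)\le0.04r$ for $a\ge3$. Thus $(P,\alpha)$ satisfies \eqref{eq:saddle}, and $s_a\ge0.04tr$ for $a\ge3$.

For $\beta\in\Delta_G$, put $y=\sum_{a\ge3}\beta_a$ and $u=\beta_1-\beta_2-x$. Then $\|\beta-\alpha\|_1\le2y+|u|$ and $|u|\le3/2$. The first block of $M(\beta)-M(\alpha)$ is $thuJ+t\sum_a(\beta_a-\alpha_a)E_a$.

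For $|\tau|\le\pi/12$, define a projector $H_\tau$ as follows. In Family I it projects onto the columns of $Y\cos\tau+Y_1\sin\tau$. In Family II it is $P$ with $\gamma$ replaced by $\gamma+\tau$. Direct calculation gives
\[
\begin{array}{c|cc}
&\ip{M(\alpha)}{H_\tau-P}&\ip J{H_\tau-P}\\\hline
\text{I}&-r\delta\sin^2\tau&r\cos\gamma\sin2\tau\\
\text{II}&-r\delta\sec2\gamma\,\sin^2\tau&r\{\sin(2\gamma+2\tau)-\sin2\gamma\}
\end{array}
\]
In Family I, $Y^\top E_aY_1=0$ and $\tr(Y^\top E_aY)=0$, so $|\ip{E_a}{H_\tau-P}|\le hr\tau^2$. In both families, whenever $u\tau\ge0$, it follows that
\[
\ip{M(\beta)}{H_\tau-P}\ge r\{thu\tau-2(\delta+th)\tau^2\}.
\]
Choose $\tau=thu/\{8(\delta+th)\}$, for which $|\tau|\le3/16<\pi/12$. Since $\mu_h\le tr/6400$, identity \eqref{eq:dualgap} gives
\[
\phi^\star-\phi(\beta)\ge0.04\,try+3\mu_hu^2\ge\mu_h(8y+2u^2)\ge\mu_h\|\beta-\alpha\|_1^2 .
\]
In particular $\A=\{\alpha\}$, so Assumption~\ref{as:all} holds.
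\end{proof}

\subsection{Proof of the minimax theorem}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
\emph{Upper bound.} By \eqref{eq:conc} and $G\le\mathrm e^p$, we have $\E e_n^2\le C\eta^2$. As $\bar e\le\|\sum_aq_a(\wh\Sigma_a-\Sigma_a)\|_\op+te_n$, it follows that
\[
\E\bar e^2\le Cp\Big(\sum_a\frac{q_a^2}{n_a}+\frac{t^2}n\Big).
\]
With the benchmarks of Theorem~\ref{thm:kyfan}, the second part of \eqref{eq:conc} gives
\[
\E\varepsilon^2\le Ct^2(r^2\psi^2+r)\eta^2\le C\varepsilon_*^2 ,
\]
because $\psi\ge\log2/\log(2r)$ when $p\ge2r$. For the plug-in choice, $\E\varepsilon^2\le Ct^2r^2\eta^2$. Now take expectations in Theorem~\ref{thm:pert} and use $\|\wh H-P\|_F^2\le2r$. For $\mu=0$ only part~(a) is used, and it requires only Assumption~\ref{as:one}.

\emph{Reduction to $p\ge8r$.} If $r>p/8$, put $r'=\lfloor p/16\rfloor$ and $p'=p-r+r'\ge8r'$. Append a common block $I_{r-r'}$ to a model of dimension $p'$ and rank $r'$. Since $\sigma\le1$, this preserves the eigengaps and $\phi^\star-\phi$, and it replaces $P$ by $I\oplus P$. Moreover $r'\asymp r$ and $p'\asymp p$, so the right side of \eqref{eq:rate} changes by a bounded factor. After reducing $c_0$, we may assume $p\ge8r$. It suffices to bound the risk below by each of the two terms in the brackets, truncated at $r$.

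\emph{The first term.} We use Family I in a Fano argument of the kind given by Vu and Lei (2013). For small $c_0$ we have $\mu_h\ge\mu$. Put $\gamma=c_3\min(1,\sqrt{p\mathsf v}/\delta)$, with $c_3$ a small absolute constant. Since $\mathsf v\ge w_a^2/n_a$, we get $\|E_a\|_\op\le2c_3\sqrt{p/n_a}\le h$.

Let $U$ be uniformly distributed and $U'$ fixed. Given its predecessors, each column of $U$ is uniform on the unit sphere of a subspace of dimension at least $p_0/2$. Hence $\E\exp(z\ip U{U'})\le\exp(rz^2/p_0)$ for real $z$, and
\[
\mathbb P(\ip U{U'}\ge r/2)\le\exp(-rp_0/16).
\]
Start from four matrices $\pm U_1,\pm U_2$ with $U_1^\top U_2=0$, and extend them to a maximal family with pairwise $\|U-U'\|_F^2\ge r$. This family has $N\ge\max\{4,\exp(rp_0/16)\}$ members. The corresponding projectors satisfy $\|P-P'\|_F^2\asymp r\gamma^2$. The pairwise divergences are at most
\[
C\sum_an_a\|E_a-E_a'\|_F^2\le Cr\gamma^2\delta^2/\mathsf v\le Cc_3^2rp\le\tfrac14\log N .
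\]
Fano's inequality bounds the risk below by $cr\gamma^2\asymp r\wedge(rp\mathsf v/\delta^2)$. Finally, $\mathsf v\ge(1-t)^2\sum_aq_a^2/n_a+t^2/(4n)$ and $\sum_aq_a^2/n_a\le1/n$. Together these give $20\mathsf v\ge\sum_aq_a^2/n_a+t^2/n$, as required.

\emph{The second term.} Put $h_+=\min(1/200,\delta/t)$ and $h_-^2=64\mu\delta/(rt^2)$. For small $c_0$, $h_-\le1/200$. If $h_->h_+$, then $\mu>r\delta/64$. In that case $\varepsilon_*^2/(\mu\delta)\le64rt^2\eta^2/\delta^2$, which the first term already covers.

Otherwise, take any positive $h\in[h_-,h_+]$. Then $\mu_h\ge rt^2h^2/(64\delta)\ge\mu$ and $th^2/\delta\le h$. Use Family II with $\Xi$ drawn from the priors of Lemma~\ref{lem:priors}, where $\zeta=\min(c\psi\eta,th^2/\delta)$. This choice is admissible because $m\ge\max(2r,p/4)$. Only the second block of the $n$ observations from group 1 depends on $\Xi$, so the two data distributions are at total variation distance at most $1/2$. Projectors arising under different priors satisfy
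\[
\|P-P'\|_F\ge\frac{|\ip J{P-P'}|}{\|J\|_F}
=\frac{0.9\,|\K_r(\Xi)-\K_r(\Xi')|}{2h\sqrt{2r}}\ge\frac{c\sqrt r\,\zeta}h .
\]
By Le Cam's bound, the risk is at least $cr\min(\psi^2\eta^2/h^2,\ t^2h^2/\delta^2)$. Choose $h^2$ to be the point of $[h_-^2,h_+^2]$ nearest to $\psi\eta\delta/t$. The bound is then at least
\[
cr\min\Big\{\frac{t\psi\eta}\delta,\ \frac{\psi^2\eta^2}{h_-^2},\ \frac{t^2h_+^2}{\delta^2}\Big\}
\asymp\min\Big\{\frac{\varepsilon_*}\delta,\ \frac{\varepsilon_*^2}{\mu\delta},\ \frac{rt^2}{\delta^2},\ r\Big\}.
\]
This completes the proof of \eqref{eq:rate}.
\end{proof}

\end{document}
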